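# A fine time hierarchy for small-space quantum computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for all reals $1\le a<b$, two-way quantum finite automata recognize more languages in expected time $n^b$ than in expected time $n^a$. More generally, time $T^{1+\varepsilon}$ is more powerful than time $T$ for the usual time bounds up to $2^{n^{1-\Omega(1)}}$. The same holds for quantum Turing machines with $o(\log\log n)$ space. The previously known hierarchies require a superpolynomial increase in time. Our main tool is a nearly tight time lower bound whose exponent does not depend on the size of the automaton. We also obtain a dense hierarchy for $o(\log n)$ space, and a polynomial-time, constant-space quantum language outside $\mathsf{BPSPACE}(o(\log n))$.

## 1. Introduction

We use the models of Say [S1]. A quantum Turing machine (QTM) has a classical two-way input head, intermediate measurements and algebraic amplitudes. A constant-space QTM is a two-way finite automaton with quantum and classical states (2QCFA) [AW]. Error is two-sided and bounded, and time is expected time. Space bounds, whether quantum or probabilistic, hold on every computation path. Logarithms have base 2. Write
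$$\mathsf Q(T,S)=\mathsf{BQTISP}(O(T),S),\qquad \mathsf Q(T)=\mathsf Q(T,O(1)).$$

### Previous results

Remscrim [R21] showed that palindromes require time $2^{\Omega(n)}$ on a 2QCFA, and cannot be recognized in time $2^{n^{1-\Omega(1)}}$ and space $o(\log n)$. Building on this, Say [S1] proved
$$\mathsf Q\big(2^{O(n^{1/2^{i+1}})},o(\log n)\big)\subsetneq \mathsf Q\big(2^{O(n^{1/2^{i}})},o(\log n)\big)\quad(i\ge0),\tag{1}$$
$$\mathsf Q\big(2^{O(\log^i n)},o(\log\log n)\big)\subsetneq \mathsf Q\big(2^{O(\log^{i+1}n)},o(\log\log n)\big)\quad(i\ge1),\tag{2}$$
$$\mathsf Q(n^{O(1)})\not\subseteq\mathsf{BPSPACE}(o(\log\log n)).\tag{3}$$
He later obtained quantum advantage in time $2^{O(f)}$ and space $o(\log f)$ for a family of functions $f\in(\log n)^{\omega(1)}\cap n^{o(1)}$ [S2]. He also proved *space* hierarchies for polynomial-time QTMs [S3].

The time separations above rest on Remscrim's lower bound, whose exponent tends to zero as the automaton grows. That bound therefore cannot separate $T$ from $T^{100}$. To my knowledge, no time hierarchy inside $\mathsf Q(n^{O(1)})$ was known.

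### New results

Call $f:\mathbb N\to\mathbb N$ *constructible* if it is computable from binary $n$ in space $O(\log n)$ and time $O(\sqrt n)$. Call it *admissible* if it is constructible and one of the following holds.

* **(S)** $f=\omega(\log n)$ and $f=n^{o(1)}$.
* **(R)** For some $\delta,\beta>0$, we have $n^\delta\le f(n)\le n^{1-\delta}$ for large $n$, and $f(m_n)/f(n)\to\lambda^\beta$ whenever $m_n/n\to\lambda>0$.

Examples are $\lfloor\lceil\log n\rceil^{\beta}\rfloor$ for rational $\beta>1$, and $\lfloor n^\beta\rfloor$ for rational $0<\beta<1$.

**Theorem 1.** Let $S$ be $O(1)$ or $o(\log\log n)$.

(a) For all reals $1\le a<b$, $\ \mathsf Q(n^a,S)\subsetneq\mathsf Q(n^b,S)$.

(b) For every admissible $f$ and all reals $0<a<b$, $\ \mathsf Q(2^{af},S)\subsetneq\mathsf Q(2^{bf},S)$.

**Theorem 2.** For all reals $0<\alpha<\beta\le1$, $\ \mathsf Q(2^{n^\beta})\not\subseteq\mathsf Q(2^{O(n^\alpha)},o(\log n))$.

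**Theorem 3.** $\mathsf Q(n^{O(1)})\not\subseteq\mathsf{BPSPACE}(o(\log n))$.

Theorem 1 is the main result. It implies (2) and splits every level of (2), including polynomial time, into a continuum of classes. Theorem 2 is a simpler by-product that extends (1) to all real exponents. Theorem 3 improves the space bound in (3) exponentially. Replacing its $o(\log n)$ by $O(\log n)$ would separate $\mathsf{BQL}$ from $\mathsf{BPL}$.

We do not prove Theorem 1 for all sublogarithmic space bounds, or for times $2^{n^{1-o(1)}}$.

The hard problem for Theorem 1 is to decide whether a polynomial of degree $k$, with coefficients in unary, vanishes at a fixed algebraic number. Section 3 shows that every automaton needs time $\Omega(2^{k/2}/k)$, however the unary symbols are spelled. Section 5 gives a spelling for which the exponent $k/2$ is essentially attained.

### Two known algorithms

* **Counting** [R20]. A polynomial-time 2QCFA accepts $\mathtt a^i\mathtt b^j$ with certainty if $i=j$, and otherwise rejects with probability at least $0.99$. Run on a virtual tape [S1, Appendix], it compares counts of marked cells in delimited regions. Constant weights and offsets are allowed.
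* **Palindrome test** [AW]. A linear-time 2QCFA subroutine never rejects a palindrome, and rejects any other binary word of length $m$ with probability at least $25^{-m}$.

## 2. Scattering operators

This section combines the crossing operators of [R21] with the standard scattering and transfer matrix formalism.

By an *automaton* we mean a machine that keeps everything except its head position in a finite register of qubits. Each step is a quantum operation, chosen by the scanned symbol, whose outcome moves the head or halts. Arbitrary complex amplitudes are allowed. A QTM restricted to $s$ work cells is an automaton with $O(s)$ qubits.

We let the automaton start by entering the left endmarker $\rhd$ from the left in a state $\sigma_0$. It accepts by walking off the right endmarker $\lhd$. This convention adds only $O(n)$ time.

Let $\mathcal V$ be the real space of Hermitian operators on the register, with the trace norm, and let $D=\dim\mathcal V$. Direct sums carry the sum of the norms. We use the Pauli basis, scaled to trace norm 1. Its coordinate functionals also have norm 1, so every operator $\Phi$ on $\mathcal V^2$ satisfies
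$$\max|\Phi_{ij}|\le\|\Phi\|\le4D^2\max|\Phi_{ij}|.\tag{4}$$

Fix $\rho\in(0,1)$ and discount each step by the factor $\rho$. For a nonempty tape segment $z$, feed in $x\in\mathcal V$ from the left and $y'\in\mathcal V$ from the right. Let $x'$ and $y$ be the discounted states on first exit to the right and to the left. This defines
$$\binom{x'}{y}=\Phi_z\binom{x}{y'},\qquad \Phi_z=\begin{pmatrix}\mathsf a&\mathsf b\\ \mathsf c&\mathsf e\end{pmatrix}.$$
The map $\Phi_z$ is positive, and multiplies the trace of a positive input by at most $\rho$. Hence $\|\Phi_z\|\le\rho$.

A *chain* is any sequence $\Phi_1,\dots,\Phi_m$ of operators on $\mathcal V^2$ of norm less than 1. They need not be physical. Given $x_0$ and $y_m$, the equations
$$(x_i,y_{i-1})=\Phi_i(x_{i-1},y_i)\qquad(1\le i\le m)$$
have a unique solution, by contraction. The *composite* of the chain is the map $(x_0,y_m)\mapsto(x_m,y_0)$. Adding the norm inequalities for the $m$ equations shows that its norm is at most $\max\|\Phi_i\|$.

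The *value* of the chain is $\operatorname{tr}x_m$ when $x_0=\sigma_0$ and $y_m=0$. Replacing a subchain by its composite preserves the value.

Suppose a chain comes from cutting up a tape on which the acceptance probability is $p$ and the running time is the random variable $\tau$. The discounted flows across the cuts solve the equations, so
$$\text{value}=\mathbb E[\rho^\tau\mathbf 1_{\rm accept}]\in[\,p-(1-\rho)\mathbb E\tau,\ p\,].\tag{5}$$

**Lemma 4.** If $\|\Phi_i\|\le1-\delta$ and $\|\Phi_i'-\Phi_i\|\le\Delta<\delta$ for all $i$, then the values of the two chains differ by at most $\Delta/\delta$.

*Proof.* Write the equations as $z=\boldsymbol\Phi(\Pi z+\iota)$. Here $z$ lists all outputs, $\boldsymbol\Phi$ is block diagonal, and $\|\iota\|=1$. The map $\Pi$ routes internal outputs to inputs and drops the two external outputs, so $\|z\|=\|\Pi z\|+\|z_{\rm ext}\|$.

From $\|\Pi z+\iota\|\le(1-\delta)\|\Pi z+\iota\|+1$ we get $\|\Pi z+\iota\|\le1/\delta$. The difference $w=z'-z$ satisfies
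$$w=\boldsymbol\Phi'\Pi w+(\boldsymbol\Phi'-\boldsymbol\Phi)(\Pi z+\iota).$$
Hence $\|w\|\le\|\Pi w\|+\Delta/\delta$, that is, $\|w_{\rm ext}\|\le\Delta/\delta$. ∎

When $\mathsf e$ is invertible, we can solve for $(x',y')$ in terms of $(x,y)$. This gives the *transfer matrix*
$$\widehat\Phi=\begin{pmatrix}\mathsf a-\mathsf b\mathsf e^{-1}\mathsf c&\mathsf b\mathsf e^{-1}\\-\mathsf e^{-1}\mathsf c&\mathsf e^{-1}\end{pmatrix}.$$
The map $\Phi\mapsto\widehat\Phi$ is a continuous involution on the matrices with invertible lower right block.

For a chain of such operators, $M=\widehat\Phi_m\cdots\widehat\Phi_1$ maps $(x_0,y_0)$ to $(x_m,y_m)$. The solutions are parametrized both by $(x_0,y_0)$ and by $(x_0,y_m)$, so the block $M_{22}$ is invertible and the composite is $\widehat M$. Consequently
$$F(M)=(\det M_{22})^2\Big(\operatorname{tr}\big[(M_{11}-M_{12}M_{22}^{-1}M_{21})\sigma_0\big]-\tfrac12\Big)\tag{6}$$
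has the sign of $\text{value}-\frac12$. By Cramer's rule, $F$ is a polynomial of degree at most $2D+1$ in the entries of $M$.

The next lemma is a quantum analogue of the classical space gap [SHL]. It reduces Theorem 1 to the case $S=O(1)$.

**Lemma 5.** A QTM that runs in space $o(\log\log n)$ runs in space $O(1)$.

*Proof.* Suppose its space use is unbounded. For each $s$, take the automaton that simulates it and accepts when it tries to exceed $s$ cells. Here $D=2^{O(s)}$. Let $w$ be a shortest input accepted with positive probability, and put $n=|w|$ and $\rho=1/2$.

For $0\le i,j\le n$, the chain $\Phi_{\rhd w_{\le i}},\Phi_{w_{>j}\lhd}$ has value
$$\operatorname{tr}\big[\mathsf a_j'(I-\mathsf b_i\mathsf c_j')^{-1}\mathsf a_i\sigma_0\big],$$
where primes refer to the second operator. Multiply this by $\det(I-\mathsf b_i\mathsf c_j')\neq0$. The resulting matrix, indexed by $(i,j)$, vanishes for $i<j$ and is nonzero on the diagonal. It therefore has rank $n+1$.

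Its entries are polynomials of degree at most $D$ in the $2D^2$ entries of $\mathsf a_i,\mathsf b_i$, with coefficients depending only on $j$. Thus $n+1\le\binom{2D^2+D}{D}\le2^{2^{O(s)}}$. Since $n\to\infty$ as $s\to\infty$, the machine uses $\Omega(\log\log n)$ space infinitely often, a contradiction. ∎

## 3. A lower bound whose exponent is independent of the automaton

Let $\mu(X)=2X^2+X+2$, with root $\zeta=(-1+\sqrt{-15})/4$. Then $|\zeta|=1$, $\zeta+\zeta^{-1}=-\frac12$, and $\zeta$ is not an algebraic integer. We identify a vector $d=(d_0,\dots,d_k)$ with the polynomial $d(X)=\sum d_iX^i$.

**Theorem 6.** For every automaton and every $\gamma\in(0,\frac12]$ there are $J_0,k_0,c>0$ with the following property. Let $J\ge J_0$ and $k\ge k_0$. Let $x,y$ be words, let $u,v$ be nonempty words, and put
$$w(d)=x\ u^{d_0}v^{J-d_0}\#\ u^{d_1}v^{J-d_1}\#\cdots u^{d_k}v^{J-d_k}\#\ y .$$
Suppose that, for every $d\in\{0,\dots,J\}^{k+1}$, the automaton on $w(d)$ decides whether $d(\zeta)=0$ with error at most $\frac12-\gamma$ and expected time at most $T$. Then $T\ge c\,2^{k/2}/k$.

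We will extend the automaton's behaviour to real coefficients. A tiny change then moves a grid of no-instances into the real subspace $d(\zeta)=0$, where it interlaces a grid of yes-instances. If $T$ were small, $F$ would have opposite signs on the two grids. We show that it cannot oscillate that much.

**Lemma 7.**

(i) If $d\in\mathbb Z^{k+1}$ and $d(\zeta)\ne0$, then $|d(\zeta)|\ge2^{-k/2}$.

(ii) For $k\ge3$ there are $s\in[0,1)^{k-1}$ and reals $\eta_0,\eta_1$, not both zero, such that $|\eta_0|,|\eta_1|=O(k2^{-k/2})$ and $\mu s+\eta_0+\eta_1X\in\mathbb Z[X]$.

*Proof.* (i) The number $|d(\zeta)|^2=d(\zeta)d(\zeta^{-1})$ is an integer polynomial of degree at most $k$ in $\zeta+\zeta^{-1}$. So it lies in $2^{-k}\mathbb Z$.

(ii) The $2^{k+1}$ vectors in $\{0,1\}^{k+1}$ take values at $\zeta$ in a disc of radius $k+1$. By pigeonhole, two of them have a difference $P$ with $|P(\zeta)|=O(k2^{-k/2})$. The leading coefficient of $P$ is $\pm1$, so $P(\zeta)\ne0$.

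Divide over the reals: $P=\mu s+\eta_0+\eta_1X$. Since $\eta_0+\eta_1\zeta=P(\zeta)$ and $\zeta$ is not real, $\eta_0$ and $\eta_1$ are as required. Finally replace the coefficients of $s$ by their fractional parts. ∎

**Lemma 8.** Let $\Gamma\subset\mathbb C$ contain $0$, be closed under conjugation, and have at most $K$ elements. Suppose $|\operatorname{Im}\omega|<\pi/B$ for all $\omega\in\Gamma$. Let $\mathcal E$ be the space of real-valued functions in the span of $\{e^{\omega t}:\omega\in\Gamma\}$.

(i) A nonzero $g\in\mathcal E$ has fewer than $K$ zeros in $[0,B]$.

(ii) If $[m,m+K+1]\subseteq[0,B]$ and $0\le s<1$, there are probability vectors $\alpha,\beta$ with
$$\sum_{j=0}^K\alpha_j\,g(m+j)=\sum_{j=0}^K\beta_j\,g(m+j+s)\qquad\text{for all }g\in\mathcal E.$$

*Proof.* (i) This is Pólya's generalized Rolle argument. The operator $\prod_{\omega\in\Gamma}(\partial-\omega)$ annihilates $g$. A real factor acts as $g\mapsto e^{\omega t}(e^{-\omega t}g)'$. A conjugate pair $a\pm ib$ acts as
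$$g\mapsto e^{at}w^{-1}\big(w^2(e^{-at}g/w)'\big)',\qquad w(t)=\cos\big(b(t-B/2)\big),$$
and $w>0$ on $[0,B]$. So the operator consists of $|\Gamma|$ differentiations, interspersed with multiplications by positive functions.

If $g$ has $|\Gamma|$ zeros, then by Rolle's theorem each function that gets differentiated has a zero. Working backwards from the final result $0$, each is a constant with a zero. Hence $g=0$.

(ii) The case $s=0$ is trivial. Otherwise, if the claim fails, two convex hulls of evaluation functionals in $\mathcal E^*$ are disjoint. Separate them strictly. Since $1\in\mathcal E$, we get $g\in\mathcal E$ with $g(m+j)>0>g(m+j+s)$ for all $j$. This $g$ has $K+1$ zeros, contradicting (i). ∎

### Proof of Theorem 6

The following constants depend only on $D$:
$$K=(4D+1)^{30D},\qquad C=18D^2K(K+3)+1,\qquad B=5(C+K+2),$$
$$N=61DB,\qquad J_0=BN^{4D}.$$
Take $s,\eta_0,\eta_1$ from Lemma 7 and put $\eta=\max(|\eta_0|,|\eta_1|)$. Choose $k_0\ge3$ so that $\eta\le1$ for $k\ge k_0$.

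**Step 1: general position.** Put $\rho=1-\gamma/(2T)$ and $\delta=\gamma/(3T)$. Cut each tape into pieces $\rhd x$, $u$, $v$, $\#$ and $y\lhd$. By (5), each value is on the correct side of $\frac12$ by at least $\gamma/2$.

Perturb the five operators slightly so that all have transfer matrices, and so that the transfer matrices $M_u,M_v$ of $u,v$ are invertible and diagonalizable over $\mathbb C$. Such choices are dense. By Lemma 4, we can keep all norms at most $1-\delta$ and all margins at least $\gamma/3$. We use the perturbed operators from now on.

**Step 2: real coefficients.** Apply Dirichlet's simultaneous approximation theorem to the arguments of the $4D$ eigenvalues of $M_u$ and $M_v$. It gives $1\le q\le N^{4D}$ such that all eigenvalues of $M_u^q$ and $M_v^q$ have argument at most $2\pi/N$ in absolute value. Their principal logarithms $A_u,A_v$ are real matrices. Define
$$G(t)=M_v^J\,e^{-tA_v}e^{tA_u}\qquad(t\in\mathbb R).$$
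For an integer $t\in[0,B]$, this is the transfer matrix of the block $u^{qt}v^{J-qt}$.

Let $\Lambda$ be the set of eigenvalues of $A_u$ and $-A_v$. Each entry of $G(t)$ is a linear combination of functions $e^{(\lambda+\lambda')t}$ with $\lambda,\lambda'\in\Lambda$. Let $\Gamma$ consist of all sums of at most $30D$ elements of $\Lambda$, with repetition. Then $|\Gamma|\le K$, and $|\operatorname{Im}\omega|\le60\pi D/N<\pi/B$ on $\Gamma$. So Lemma 8 applies.

**Step 3: intervals on which a block varies slowly.** Put $h(t)=\det G(t)_{22}$, and let $\Psi(t)=\widehat{G(t)}$ wherever $h(t)\ne0$. At integers $t\in[0,B]$, we have $h(t)\neq0$ and $\Psi(t)$ is the composite of the block. At those points $\|\Psi(t)\|\le1-\delta$, so by (4) its entries lie in $[-1,1]$.

Each entry of $\Psi$ has the form $\phi=g/h$, where $g$ is a polynomial of degree at most $D+1$ in the entries of $G$. The functions
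$$h\qquad\text{and}\qquad g'h-gh'\pm3h^2$$
belong to $\mathcal E$. None vanishes identically. For the latter functions, identical vanishing would give $g=(\text{const}\mp3t)h$ by analyticity, contradicting $|\phi(0)|,|\phi(1)|\le1$. Over all $4D^2$ entries, these functions therefore have at most $9D^2K$ zeros in $[0,B]$.

For an integer $m\in[1,C]$, consider the intervals
$$I_j=[\,jm-1,\ j(m+K+1)+1\,]\subseteq[0,B]\qquad(j=2,3).$$
A given point lies in $I_2\cup I_3$ for at most $2(K+3)$ values of $m$. So we can fix $m$ such that neither interval contains any of the zeros.

On each interval, $\Psi$ is defined and $\phi'\ne\pm3$. The mean value theorem, applied between consecutive integers, gives a point of the interval where $|\phi'|\le2$. Hence $|\phi'|<3$ throughout. By (4),
$$\|\Psi(t)-\Psi(t')\|\le12D^2|t-t'|\qquad\text{for }t,t'\in I_j.\tag{7}$$

**Step 4: two grids.** For $z\in\mathbb R^{k-1}$ let $t=\mu z\in\mathbb R^{k+1}$. That is, $t_i=2z_i+z_{i-1}+2z_{i-2}$, with missing terms equal to zero. Form the total transfer matrix using $G(t_i)$ for block $i$, and let $\widetilde F(z)$ be the polynomial (6) evaluated on it.

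As a function of $t$, this is a linear combination of products $\prod_i e^{\omega_it_i}$, where each $\omega_i$ is a sum of at most $2(2D+1)\le6D$ elements of $\Lambda$. The exponent of $z_i$ is $2\omega_i+\omega_{i+1}+2\omega_{i+2}\in\Gamma$. Thus **$\widetilde F$ belongs to $\mathcal E$ in each variable separately.**

Let $z\in\{m,\dots,m+K\}^{k-1}$. The vector $\mu z$ has integer entries in $[0,B]$, and $q\mu z$ is a yes-instance. So
$$\widetilde F(z)>0.\tag{8}$$

Now put $t'=\mu(z+s)$ and $t=t'+\eta_0+\eta_1X$. The vector $t$ has integer entries in $[0,B]$, and $t(\zeta)=\eta_0+\eta_1\zeta\ne0$. So the chain for $w(qt)$ has value at most $\frac12-\gamma/3$. The vectors $t$ and $t'$ differ only in coordinates 0 and 1, with $t_0,t_0'\in I_2$ and $t_1,t_1'\in I_3$.

Suppose that $12D^2\eta<\delta\gamma/3$. Replace $\Psi(t_0),\Psi(t_1)$ by $\Psi(t_0'),\Psi(t_1')$. By (7) and Lemma 4, the result is a chain whose value is still below $\frac12$. So
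$$\widetilde F(z+s)<0.\tag{9}$$

Apply Lemma 8(ii) in each variable $z_i$ in turn, with shift $s_i$. It shows that a convex combination of the numbers (8) equals a convex combination of the numbers (9), which is impossible.

Therefore $12D^2\eta\ge\gamma^2/(9T)$. Since $\eta=O(k2^{-k/2})$, the theorem follows. ∎

## 4. Checkable padding

Call a set of words *checkable* if some 2QCFA never rejects a member, rejects each nonmember with probability at least $3/4$, and runs in expected time $O(n^\nu)$. Here $\nu$ is an absolute integer constant, large enough to allow a regular format test followed by $O(n)$ counting comparisons. All our machines perform the format test first.

We pad with counter-machine histories, following [KV, S3]. A *register program of width $r$* has a finite control and finitely many registers with values in $\{0,\dots,r\}$, initially constants. In one step it tests which registers equal $0$ or $r$. It then increments, decrements, keeps or resets to a constant each register.

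A configuration is written as a *row* of $r$ cells. A register with value $x$ occupies a track $1^x0^{r-x}$, and the first cell also carries the control state. A *history* is the concatenation of the rows of a halting run. The histories of a fixed program form a checkable set, since each pair of adjacent rows needs only boundedly many comparisons.

Such a program can simulate, in $O(r^2t)$ steps, a Turing transducer that uses space $O(\log r)$ and time $t$ on the binary input $r$. This is the standard counter simulation [FMR]: cut the tape into boundedly many pieces, encode them by numbers at most $r$, and move the head by multiplying and dividing by constants. Output symbols appear in the history as marks on control states.

**Lemma 9.** Let $g_1,\dots,g_j$ be constructible and $O(n^{1-\delta})$, where $\delta>0$. For every sufficiently large integer $p$ there is a checkable set $\{\mathrm{Pad}_r:r\ge r_0\}$ such that $|\mathrm{Pad}_r|=r^p$ and exactly $g_i(2r^p)$ cells of $\mathrm{Pad}_r$ carry mark $i$.

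*Proof.* A transducer computes $n=2r^p$ and outputs the marks in space $O(\log r)$ and time $O(n^{1-\delta'})$, where $\delta'>0$ does not depend on $p$. For large $p$, its simulation takes $o(r^{p-1})$ steps. Run a base-$r$ clock on $p-1$ further registers, and idle until the history has exactly $r^{p-1}$ rows. ∎

We enlarge $r_0$ whenever convenient. Different components of a word use disjoint alphabets.

## 5. Upper bounds

**Proposition 10.** Let $f$ be constructible.

(a) If $\log n\le f(n)$ for large $n$ and $f=n^{o(1)}$, then for every $\varepsilon>0$ there is a language in $\mathsf Q(n^\nu2^{(1+\varepsilon)f})\setminus\mathsf Q(2^f)$.

(b) If $n^\delta\le f(n)\le n^{1-\delta}$ for large $n$, where $\delta>0$, then there is a language in $\mathsf Q(2^{29f})\setminus\mathsf Q(2^f)$.

Both languages have the same form. We choose functions $k,\kappa$ of $n=2r^p$, marked in $\mathrm{Pad}_r$, and a word $H$ depending on $r$. Put $u=\mathtt aH$ and $v=\mathtt bH$. A word is *well formed* if it has length $2r^p$ and the shape
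$$\mathrm{Pad}_r\ u^{d_0}v^{r-d_0}\#\cdots u^{d_k}v^{r-d_k}\#\ \square\cdots\square,\qquad0\le d_i\le r.$$
It belongs to the language if, in addition, $d(\zeta)=0$.

The word $H$ will be empty, or the history of a fixed program at a width $\ell$ that is also marked in the pad. Well-formedness is then checkable:

* Check the pad and each copy of $H$.
* Compare the widths of consecutive copies of $H$, and the numbers of symbols $\mathtt a,\mathtt b$ in consecutive blocks.
* Compare the first copy of $H$, the first block, the number of blocks and the total length with the pad.

In both cases below, the blocks fit within the prescribed length when $p$ is large, and $2^{k/2}/k=\omega(2^f)$. Theorem 6 with $J=r$ then shows that the language is not in $\mathsf Q(2^f)$.

The algorithms work in rounds. As in [S2], every round begins with the well-formedness check, run on separate qubits. The rest of the round takes $O(n)$ steps. An ill-formed input is therefore rejected with probability at least $3/4$, in expected time $O(n^\nu)$. It remains to treat well-formed inputs. By tossing a fair coin at each $\kappa$-mark, the machine can toss a coin of bias $2^{-\kappa}$.

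### Proof of (b)

Take $H$ empty, $k=4f$ and $\kappa=7k+7$. Take $p$ large enough that $r\le k$.

A matrix $E$ of norm at most 1 with algebraic entries can be applied as the successful outcome of the measurement $\{E,\sqrt{I-E^*E}\}$. In each round, start from $(1,0,0,0)$ and read the blocks from right to left. Apply the following maps of norm at most 1 to $(\alpha,\beta,x,y)$:

| Event | Result |
|---|---|
| entering a block | $\frac12(\alpha,\beta,\alpha,0)$ |
| reading $\mathtt a$ | $(\alpha,\beta,x/2,(x+y)/2)$ |
| reading $\mathtt b$ | $(\alpha,\beta,x/2,y/2)$ |
| leaving a block | $\frac12(\alpha,\zeta\beta+y,0,0)$ |

Block $i$ maps $(\alpha,\beta)$ to $\frac14(\alpha,\zeta\beta+2^{-r}d_i\alpha)$. So the final second coordinate is $4^{-k-1}2^{-r}d(\zeta)$.

Reject if all the maps succeed and a final measurement finds the second basis state. This has probability 0 if $d(\zeta)=0$. Otherwise it has probability at least $2^{-7k-4}$, by Lemma 7(i). If the round has not rejected, accept with probability $2^{-\kappa}$.

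The error is at most $1/8$, and the expected time is $O(n^\nu2^{28f})=O(2^{29f})$. ∎

### Proof of (a)

Detecting a small amplitude by repeated measurement costs its inverse square. To match Theorem 6, we instead turn $d(\zeta)$ into a rotation angle and accumulate that angle coherently.

Fix a rational $0<\eta\le\varepsilon/7$ and take $p\ge4/\eta$. Let $\ell=3^h$ be the least power of 3 that is at least $\eta f$, and put
$$k=2\lceil(1+\eta)f\rceil,\qquad\kappa=k/2+2\ell\le(1+7\eta)f+1.$$

**A tiny rotation.** We use Grover's fixed-point recursion [Gr]. Let $U_0$ be the real rotation by $\pi/6$, let $\omega=e^{i\pi/3}$ and $S=\operatorname{diag}(\omega,1)$, and set
$$U_{j+1}=U_jSU_j^{-1}SU_j.$$
If $U_j|0\rangle=\psi=(\alpha,\beta)$, then $U_jSU_j^{-1}=I+(\omega-1)\psi\psi^*$. The second coordinate of $U_{j+1}|0\rangle$ is therefore
$$\beta\big(1+(\omega-1)(\omega|\alpha|^2+|\beta|^2)\big)=\omega|\beta|^2\beta.$$
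So $U_h|0\rangle=(\alpha,\beta)$ has $|\beta|=2^{-\ell}$.

Put $Z=\operatorname{diag}(1,-1)$ and $\theta=2\arcsin2^{-\ell}$. For $w\in\mathbb C$, let $A(w)=\begin{pmatrix}0&-\bar w\\ w&0\end{pmatrix}$. Then
$$V:=U_hZU_h^{-1}Z=\begin{pmatrix}\cos\theta&-2\alpha\bar\beta\\2\bar\alpha\beta&\cos\theta\end{pmatrix}=e^{A(w)}\quad\text{for some $w$ with }|w|=\theta.$$

Given $\ell$, a transducer prints the word for $V$ over the gates $U_0^{\pm1},S^{\pm1},Z$ in space $O(\log\ell)$ and time $\ell^{O(1)}$. Let $H$ be the corresponding history of width $\ell$. Its length is $n^{o(1)}$. By scanning a copy of $H$ in the appropriate direction, the machine can apply $V$ or $V^{-1}$.

**Evaluating the polynomial.** Let $R=\operatorname{diag}(1,\zeta)$, so that $RA(w)R^{-1}=A(\zeta w)$. Define
$$W_1(\tau)=\prod_{i=0}^k e^{\tau d_iA(\zeta^iw)},\qquad Y=A(d(\zeta)w),\qquad\xi=(k+1)r\theta.$$
Since $r\le n^{1/p}\le2^{\eta f/4}$, we have $\xi\le2^{-\eta f/2}$ for large $n$. For an integer $m$,
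$$W_1(m)=V^{md_0}R\,V^{md_1}R\cdots V^{md_k}R\cdot R^{-(k+1)}.$$
So, for each fixed $m$, the machine can apply $W_1(m)^{\pm1}$ in $O(n)$ steps.

We have $W_1(\tau)=e^{\tau Y}+O(\tau^2)$. We cancel the higher terms by Richardson extrapolation, as in higher-order product formulas. Set
$$W_{j+1}(\tau)=W_j(\tau)^{2^{j+1}}W_j(2\tau)^{-1},\qquad C_1=1,\qquad C_{j+1}=(2^{j+1}-2)C_j.$$
Suppose $W_j(\tau)=e^{C_j\tau Y}+\tau^{j+1}E+O(\tau^{j+2})$. The two factors of $W_{j+1}$ contribute errors $\pm2^{j+1}\tau^{j+1}E$, which cancel. By induction, $W_j(\tau)$ and $e^{C_j\tau Y}$ have the same Taylor coefficients through order $j$.

For fixed $j$, both are products of factors $e^{\tau A'}$ with skew-Hermitian matrices $A'$ whose operator norms sum to $O(\xi)$. By the Leibniz rule, their derivatives of order $j+1$ are $O(\xi^{j+1})$ for all real $\tau$. Taylor's theorem gives
$$\|W_j(1)-e^{C_jY}\|=O(\xi^{j+1}),$$
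with a constant depending only on $j$. Fix $j$ so large that $2^\kappa\xi^{j+1}\to0$. The unitary $W=W_j(1)$ is a fixed word in operators $W_1(m)^{\pm1}$, so it can be applied in $O(n)$ steps.

**The test.** Prepare a qubit in $|0\rangle$. In each round, stop with probability $\lambda=2^{-\kappa}$, and otherwise apply $W$. On stopping, measure the qubit and reject on outcome 1.

The number $N$ of applications is geometric, with mean less than $2^\kappa$. Replacing $W$ by $e^{C_jY}$ therefore changes the rejection probability by $O(2^\kappa\xi^{j+1})=o(1)$. After this replacement, the rejection probability is $\mathbb E\sin^2(N\varphi)$, where $\varphi=C_j\theta|d(\zeta)|$.

If $d(\zeta)=0$, this is zero. Otherwise Lemma 7(i) gives $2^{-\ell-k/2}\le\varphi\le C_j\xi=o(1)$, and
$$\big|\mathbb E\,e^{2iN\varphi}\big|=\frac{\lambda}{|1-(1-\lambda)e^{2i\varphi}|}\le\frac{\lambda}{(1-\lambda)\sin2\varphi}=O(2^{-\ell}).$$
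So the test rejects with probability $\frac12\pm o(1)$.

Run the test twice, and accept if neither run rejects. For large $r_0$ the error is at most $1/3$. The expected time is $O(n^\nu2^\kappa)$. ∎

## 6. Proof of Theorem 1

By Lemma 5 we may take $S=O(1)$.

### Part (b), case (S)

Choose a rational $a'\in(a,b)$ and $\varepsilon>0$ with $(1+\varepsilon)a'<b$. Apply Proposition 10(a) to $\lceil a'f\rceil$, and note that $n^\nu=2^{o(f)}$.

### Part (b), case (R)

We use a translation argument. Write $\mathcal C(t)=\mathsf Q(2^{tf})$, suppose $\mathcal C(b)\subseteq\mathcal C(a)$, and fix $\sigma\in(a/b,1)$. We claim that $\mathcal C(t)\subseteq\mathcal C(\sigma t)$ for every $t\ge b$.

Choose a rational $\lambda>1$ with $t/b<\lambda^\beta<\sigma t/a$. Given $L\in\mathcal C(t)$, form $L'$ by inserting dummy symbols in a periodic pattern, so that length $n$ becomes $n'=\lambda n+O(1)$. A finite control can check this pattern, skip the dummies or simulate them, with constant slowdown.

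Since $b\lambda^\beta>t$, we have $L'\in\mathcal C(b)\subseteq\mathcal C(a)$. So $L$ is recognized in time $O(2^{af(n')})=O(2^{\sigma tf(n)})$, which proves the claim.

Iterating gives $\mathcal C(t)\subseteq\mathcal C(a)$ for all $t$. This contradicts Proposition 10(b) applied to $\lceil a\rceil f$.

### Part (a)

We remove the overhead $n^\nu$ by a second padding, which can be verified in almost linear time.

Choose a rational $a'\in(a,b)$ and $\varepsilon>0$ with $(1+\varepsilon)a'<b$. Choose an integer $P\ge3$ so large that
$$\nu+(1+\varepsilon)a'P\le bP\qquad\text{and}\qquad1+(3\nu+3)/P\le b.$$
Let $L\in\mathsf Q(m^{bP})$ be the language of Proposition 10(a) for $f(m)=\lceil a'P\lceil\log m\rceil\rceil$.

Let $Z_m$ list, in lexicographic order, all tuples $(\ell,x_1,\dots,x_{P-2})$ with $\ell_0\le\ell\le m$ and $0\le x_i\le\ell$. Each tuple is written as a row of length $\ell$ with unary tracks, and $\ell_0$ is a large constant. Then $|Z_m|=\Theta(m^P)$. Put
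$$L'=\{Z_{|w|}\,w:\ w\in L,\ |w|\ge\ell_0\}.$$
Theorem 6 allows an arbitrary prefix. So $L'$ requires time $\Omega(m^{a'P})=\Omega(n^{a'})$ infinitely often, and $L'\notin\mathsf Q(n^a)$.

To recognize $L'$, first test the regular format and the first row. Regard $w$ as one more row. Call two adjacent rows *legal* if the second is the successor of the first. For the final pair, require instead that the first row be $(\ell,\ell,\dots,\ell)$ with $\ell=|w|$. Legality is checkable on the two rows alone. We test the pairs from left to right as described next, and then run the machine for $L$ on $w$.

**The pair test.** Let the row lengths be $\ell,\ell'$, and fix an integer $C\ge\max(bP,3\nu+3)$. A fair random walk from the first cell of a row of length $\ell$ exits on the right with probability $1/(\ell+1)$, in expected time $O(\ell)$. We can thus toss a coin I of bias $(\ell+1)^{-2}$ and a coin II of bias $(\ell'+1)^{-1}$. A *race* tosses them alternately until one shows heads. Each coin wins with probability at most the ratio of its bias to the other's.

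1. Run $3\nu+3$ groups of $C$ races. Reject if coin I wins every race of some group.
2. Do the following $C$ times: run the legality check and toss coin II, repeating until it shows heads. Reject if any check rejects.

The test has three properties, with constants independent of $\ell_0$.

* A legal pair is rejected with probability $O(\ell^{-C})$, since $\ell'\le\ell+1$ and Stage 2 never rejects it.
* An illegal pair passes with probability at most $(\ell'+1)^{-C}$. Indeed, it survives each of the $C$ repetitions with probability at most $\sum_{j\ge1}4^{-j}/(\ell'+1)$.
* The expected time is $O(\ell^{3\nu+3}\ell')$. Stage 1 costs $O(\ell^2(\ell+\ell'))$, and Stage 2 costs $O((\ell+\ell')^{\nu+1})$. If $\ell'>\ell^3$, coin II wins a race with probability $O(\ell'^{-1/3})$, so Stage 2 is reached with probability $O(\ell'^{-\nu-1})$.

**Error.** A correct pad is rejected with probability $\sum_{\ell\ge\ell_0}O(\ell^{P-2-C})$, which is below $0.01$ for large $\ell_0$. An incorrect pad passes with probability at most $2^{-C}$. So the overall error is bounded below $\frac12$.

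**Time.** Consider a row of length $\ell$ in any input of length $n$. We claim that either $\ell=O(n^{1/P})$, or all pairs up to this row pass with probability $O(\ell^{-C})$.

Take the maximal run of legal pairs ending at this row, and let its first row have length $\ell_1$.

* If $\ell_1\le\ell/2$, the run contains all tuples whose first coordinate is strictly between $\ell/2$ and $\ell$. So $n=\Omega(\ell^P)$.
* If $\ell_1>\ell/2$ and the run starts the input, then $\ell<2\ell_0$.
* Otherwise the run starts with the second row of an illegal pair. That pair passes with probability $O(\ell^{-C})$.

This proves the claim. Hence the test of a pair contributes $O(n^{(3\nu+3)/P}\ell')$ to the expected time, and these contributions sum to $O(n^b)$. Applying the claim to $w$ shows that the final run, of cost $O(|w|^{bP})$, also contributes $O(n^b)$. Thus $L'\in\mathsf Q(n^b)$. ∎

## 7. Proof of Theorem 2

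Choose a rational $\beta'\in(\alpha,\beta)$ and put $f=\lfloor n^{\beta'}\rfloor$. Using Lemma 9, let $L$ consist of the words $\mathrm{Pad}_r\,w\,\square\cdots\square$ of length $n=2r^p$ in which $w$ is a binary palindrome of length $2f(n)$.

In each round, check the padding and the lengths, run the palindrome test, and then accept with probability $2^{-5|w|-3}$. This recognizes $L$ in time $O(n^\nu2^{10f})=O(2^{n^\beta})$.

The lower bound is Remscrim's packing argument [R21]. Suppose a QTM recognizes $L$ in space $o(\log n)$ and time $T\ge n$. At length $n$ it is an automaton with $D=n^{o(1)}$. Take $1-\rho$ to be a small constant multiple of $1/T$.

Any two of the $2^f$ prefixes that end at the middle of $w$ are distinguished by some suffix. By (5) and Lemma 4, their scattering operators are at pairwise distance $\Omega(1/T)$. They lie in the unit ball of a normed space of dimension $4D^2$. Comparing volumes gives $2^f\le O(T)^{4D^2}$, so $\log T\ge n^{\beta'-o(1)}$ infinitely often. ∎

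## 8. Proof of Theorem 3

The idea is to use a long pad that a classical machine cannot distinguish from a short one when allocating space. Let $L$ consist of the words
$$w\#\mathtt a^{x_0}\#\mathtt a^{x_1}\cdots\#\mathtt a^{x_m},$$
where $w$ is a binary palindrome of length $m\ge1$, $x_1\ne x_0$, and $x_{i+1}+2x_{i-1}=3x_i$ for $0<i<m$.

**Upper bound.** Compare $x_0$ with $x_1$, and reject if the answer is "equal". This rejects with certainty when $x_0=x_1$, and with probability at most $0.01$ otherwise.

Then proceed in rounds. Check the number of blocks and the recurrence, run the palindrome test, and accept with probability $2^{-5m-3}$. If the checked conditions fail, the expected number of rounds is $O(1)$. If they hold, then $x_m-x_0=(2^m-1)(x_1-x_0)$, so $2^m\le n+1$. In both cases the time is polynomial and the error is bounded.

**Lower bound.** We use two known facts.

* Every binary relation $R$ on $N$ points satisfies $R^{j+N!}=R^j$ for $j\ge N^2$ [Sc].
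* Suppose corresponding transition probabilities of two $q$-state Markov chains are both zero or within a factor $\lambda$ of each other. Then their absorption probabilities are within a factor $\lambda^{2q}$ [DS].

Suppose a probabilistic machine recognizes $L$ in space $o(\log n)$. Let $m$ be large and even, and put $y_0=(\#\mathtt a^m)^{m+1}$. On all inputs $wy_0$ with $|w|=m$, the machine uses at most $s=o(\log m)$ cells.

Truncate it to $s$ cells, adding an overflow state that runs to the right endmarker. This gives a probabilistic automaton with $N=m^{o(1)}$ states, so $m\ge2N^2$. Let $y_1$ be the suffix with $x_i=m+2^iN!$. Then $wy_1\in L$ exactly when $w$ is a palindrome.

We show, by the $n\to n+n!$ method (compare [Ge]), that overflow is also impossible on $wy_1$. Let $R_x$ relate states $q,q'$ if the automaton, started in $q$ on the last cell of a block $\mathtt a^x$, can first leave the block on the right in state $q'$.

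With $R_0=\emptyset$, the relation $R_{x+1}$ is a fixed monotone function of $R_x$. So the sequence increases, and is constant from $x=N^2$ on. Splitting a path at its first visits to successive cells shows that the relation for crossing $\mathtt a^x$ from left to right is $R_1R_2\cdots R_x$.

By the first fact and symmetry, all four entry–exit relations of $\mathtt a^m$ are unchanged when a multiple of $N!$ is added to $m$. An overflowing path on $wy_1$ would therefore give one on $wy_0$, and there is none.

So the $N$-state automaton decides with bounded error, on $wy_1$, whether $w$ is a palindrome. We finish with the argument of Dwork and Stockmeyer [DS].

Cut the tape after the first half $w_1$ of $w$. The crossings of the cut form a Markov chain with $2N+3$ states, including start, accept and reject. Looping on one side counts as rejection. The transitions made on the left side depend only on $w_1$, and those on the right do not depend on it. The machine tosses fair coins, so by considering shortest paths, each left-side probability is $0$ or at least $2^{-N(m+2)}$.

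Fix a small $\varepsilon>0$, and record the logarithms of the left-side probabilities to within $\varepsilon/N$. The number of possible records is $(N^2m)^{O(N^2)}<2^{m/2}$, so two words $w_1\ne w_1'$ share a record. By the second fact, the acceptance probabilities on $w_1w_1^Ry_1$ and $w_1'w_1^Ry_1$ are within a factor $2^{10\varepsilon}$. The first word is in $L$ and the second is not. For small $\varepsilon$, this contradicts bounded error. ∎

## References

[AW] A. Ambainis, J. Watrous. Two-way finite automata with quantum and classical states. *Theoret. Comput. Sci.* 287 (2002).

[DS] C. Dwork, L. Stockmeyer. Finite state verifiers I: the power of interaction. *J. ACM* 39 (1992).

[FMR] P. Fischer, A. Meyer, A. Rosenberg. Counter machines and counter languages. *Math. Systems Theory* 2 (1968).

[Ge] V. Geffert. Nondeterministic computations in sublogarithmic space and space constructibility. *SIAM J. Comput.* 20 (1991).

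[Gr] L. Grover. Fixed-point quantum search. *Phys. Rev. Lett.* 95 (2005).

[KV] M. Karpinski, R. Verbeek. On the Monte Carlo space constructible functions and separation results for probabilistic complexity classes. *Inform. and Comput.* 75 (1987).

[R20] Z. Remscrim. The power of a single qubit: two-way quantum finite automata and the word problem. ICALP 2020.

[R21] Z. Remscrim. Lower bounds on the running time of two-way quantum finite automata and sublogarithmic-space quantum Turing machines. ITCS 2021; arXiv:2003.09877.

[S1] A. C. C. Say. Time hierarchies for sublogarithmic-space quantum computation. arXiv:2503.21582.

[S2] A. C. C. Say. Subexponential-time quantum advantage beyond double-logarithmic space. arXiv:2601.16695.

[S3] A. C. C. Say. Lower space bounds for polynomial-time quantum computation. arXiv:2611.32633.

[Sc] Š. Schwarz. On the semigroup of binary relations on a finite set; On a sharp estimation in the theory of binary relations on a finite set. Both in *Czechoslovak Math. J.* 20 (1970).

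[SHL] R. Stearns, J. Hartmanis, P. Lewis. Hierarchies of memory limited computations. *Symposium on Switching Circuit Theory and Logical Design*, 1965.
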